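# A short, deterministic proof that Bin Packing with a constant number of bins beats $2^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nederlof, Pawlewicz, Swennenhuis and Węgrzycki proved that, for every fixed $m$, Bin Packing with $n$ items and $m$ bins can be solved in randomized time $O(2^{(1-\sigma_m)n})$ for some $\sigma_m>0$. We give a short, self-contained proof. The algorithm is the textbook dynamic program over subsets, restricted to one of two explicit set families. It is deterministic, and it gives $\sigma_m=\Omega(m^{-2}\log^{-4}m)$.

## 1. Introduction

An instance of Bin Packing consists of item weights $w(1),\dots,w(n)$ and bin capacities $c_1,\dots,c_m$, all nonnegative integers. Write $[n]=\{1,\dots,n\}$ and $w(X)=\sum_{i\in X}w(i)$. A *packing* is a partition $(S_1,\dots,S_m)$ of $[n]$, with empty parts allowed, such that $w(S_j)\le c_j$ for every $j$.

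### Previous results

Björklund, Husfeldt and Koivisto [2] solve the problem in time $O^*(2^n)$. Lenté et al. [9] solve it in time $O^*(m^{n/2})$. Nederlof, Pawlewicz, Swennenhuis and Węgrzycki [13] obtained randomized time $O(2^{(1-\sigma_m)n})$, with $\sigma_m>0$, for every fixed $m$. Their proof has two parts.

The first part is a Littlewood–Offord theorem: if $2^{(1-\varepsilon)n}$ subsets have the same weight, then there are at most $2^{f(\varepsilon)n}$ distinct subset sums, where $f(\varepsilon)\to0$ as $\varepsilon\to0$. Jain, Sah and Sawhney [7] proved this with $f(\varepsilon)=O(\sqrt\varepsilon)$, which gives $\sigma_m=\widetilde\Omega(m^{-12})$. They note that the conjecturally optimal bound $f(\varepsilon)=O(\varepsilon)$ would give $\widetilde\Omega(m^{-6})$. Recently Li [10] proved a new bound of this type by passing to a maximal dissociated set, and also noted the application to Bin Packing.

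The second part is the algorithm, which to my knowledge has not been simplified. It consists of four separate algorithms for four kinds of instances. A recent survey [12] presents it only under two simplifying assumptions, and [3] uses it as a black box.

### What is new

**Theorem.** *For every $m$ there are a constant $\sigma_m>0$ and a deterministic algorithm that, given an instance with $n$ items and $m$ bins, finds a packing or correctly reports that none exists, in time $O(2^{(1-\sigma_m)n})$. One can take $\sigma_m=\Omega(m^{-2}\log^{-4}m)$.*

This contains the main theorem of [13], including unequal capacities. It also removes the randomness and improves the dependence on $m$. The main contribution is the simpler proof.

- One elementary dynamic program (Lemma 2) replaces the four algorithms, the zeta and Möbius transforms, and the cover products.
- One explicit set family (Lemma 3) replaces the random sampling of witnesses, the estimates for the number of witnesses, and the analysis of balanced solutions.
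- The Littlewood–Offord theorem is replaced by Lemma 1, which is proved in a few lines. Working directly with dissociated sets also removes the lemma of [13] that compares the numbers of sums at consecutive scales.

Several ideas are borrowed. From [13] I keep the plan of rounding the weights at a critical scale, classifying bins by their slack, and splitting the bins that have room to spare. Restricting a computation to the subsets and supersets of a middle set comes from [1, 11]. Koivisto [8] used the order of the ground set to prune a dynamic program, which is related in spirit to Lemma 3. Dissociated sets were used for the additive question by Li [10], and I claim no priority for the additive bound.

### Conventions

The number $m$ is fixed, and $O^*$ hides factors polynomial in the input length. As in [13], the theorem is stated for numbers with $n^{O(1)}$ bits. For longer numbers, the proof below gives the same bound times a polynomial in the input length. Alternatively, one can first shorten the numbers in polynomial time using [4], as is done in [13].

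Let $h$ be the binary entropy function. The proof quotes only two standard estimates, the second being Hoeffding's inequality [6]:

$$\sum_{i\le xn}\binom ni\le 2^{h(x)n}\qquad(0<x\le 1/2),\tag{1}$$

$$\Pr\big[\,|\mathrm{Bin}(i,\tfrac12)-i/2|\ge s\,\big]\le 2e^{-2s^2/i}\qquad(s>0).\tag{2}$$

## 2. Three lemmas

### Few sums or a large dissociated set

For $u:[n]\to\mathbb Z$, let $\Sigma(u)=\{u(X):X\subseteq[n]\}$. A set $D\subseteq[n]$ is *$u$-dissociated* if its $2^{|D|}$ subsets have distinct $u$-weights. Every subset of a dissociated set is dissociated.

**Lemma 1.** *$|\Sigma(u)|$ is at most the number of $u$-dissociated sets.*

*Proof.* A family $\mathcal X$ *shatters* $D$ if every subset of $D$ equals $X\cap D$ for some $X\in\mathcal X$. Every nonempty family $\mathcal X$ shatters at least $|\mathcal X|$ sets. This is Pajor's form [14] of the Sauer–Shelah lemma, and we recall the induction. A family with one member shatters $\emptyset$. Otherwise, split $\mathcal X$ into two nonempty parts according to whether they contain a suitable item $i$. A set $D$ shattered by one part avoids $i$ and is shattered by $\mathcal X$. If both parts shatter $D$, then $\mathcal X$ also shatters $D\cup\{i\}$. So the count for $\mathcal X$ is at least the sum of the counts for the two parts.

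Now, for each value in $\Sigma(u)$, choose the set $X$ of that weight with the smallest *code* $\sum_{i\in X}2^i$. Let $\mathcal X$ be the family of chosen sets. It suffices to show that every set $D$ shattered by $\mathcal X$ is dissociated. Suppose that distinct $Y,Z\subseteq D$ have equal weight, where $Z$ has the smaller code. Take $X\in\mathcal X$ with $X\cap D=Y$. Then $(X\setminus D)\cup Z$ has the same weight as $X$ and a smaller code, a contradiction. ∎

### The dynamic program

Given a packing $(S_1,\dots,S_k)$, list the items of $S_1$, then those of $S_2$, and so on, in any order within each bin. The set of items in an initial segment of any such list is a *prefix* of the packing.

A family $\mathcal F\subseteq2^{[n]}$ *surrounds* a set $M$ if it contains all subsets and all supersets of $M$.

**Lemma 2.** *Let $b_1,\dots,b_k\ge0$ be capacities, and let $\mathcal F$ be a nonempty family with a polynomial-time membership test. There is a deterministic procedure $\mathrm{Pack}(b_1,\dots,b_k;\mathcal F)$ that runs in time $O^*(|\mathcal F|)$ and either returns a packing for these capacities or fails. It succeeds whenever $\mathcal F$ surrounds a prefix of some such packing.*

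*Proof.* We use dynamic programming over subsets in the style of Held and Karp [5]. A state $(X,j,\ell)$ records the set $X$ of items placed so far, the current bin $j$, and its load $\ell$. Start at $(\emptyset,1,0)$ and allow two kinds of move:

- go to $(X\cup\{i\},\,j,\,\ell+w(i))$, if $i\notin X$, $X\cup\{i\}\in\mathcal F$ and $\ell+w(i)\le b_j$;
- go to $(X,\,j+1,\,0)$, if $j<k$.

Generate the reachable states in order of $|X|+j$, keeping only the smallest $\ell$ for each pair $(X,j)$. Nothing is lost, since a smaller load permits every sequence of moves that a larger one does. At most $k(|\mathcal F|+1)$ states are kept, and each has at most $n+1$ successors. If a state with $X=[n]$ is reached, tracing back gives a packing.

Suppose that $\mathcal F$ surrounds a prefix $M$ of some packing. Place the items in the order of a bin-by-bin list that begins with $M$. Every set encountered is a subset or a superset of $M$, so all these moves are allowed. ∎

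### Skewed sets

For $s>0$, let $\mathcal A_s$ be the family of all $X\subseteq[n]$ such that

$$\big|\,|X\cap[i]|-i/2\,\big|\ge s\quad\text{for some } i\in[n].$$

Membership is easy to test. Taking $i=n$ shows that $\mathcal A_s$ contains every set whose size differs from $n/2$ by at least $s$. By (2) and a union bound over $i$,

$$|\mathcal A_s|\le 2n\cdot 2^{\,n-2s^2/n}.\tag{3}$$

Although this family is small, it surrounds a middle set whenever we have some freedom in choosing that set.

**Lemma 3.** *Let $n$ be even, and let $P\subseteq Q\subseteq[n]$ satisfy $|P|\le n/2-4s$ and $|Q|\ge n/2+4s$. Then $\mathcal A_s$ surrounds some set $M$ with $P\subseteq M\subseteq Q$.*

*Proof.* Put $F=Q\setminus P$ and $k=n/2-|P|$. Both $k$ and $|F|-k$ are at least $4s$. Form $M'$ by adding to $P$ the $k$ lowest-numbered items of $F$, and form $M''$ by adding the $k$ highest-numbered ones. If $i$ is the $k$-th lowest-numbered item of $F$, then

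$$|M'\cap[i]|-|M''\cap[i]|=\min(k,\,|F|-k)\ge4s.$$

So one of these two sets, call it $M$, satisfies $\big||M\cap[i]|-i/2\big|\ge2s$. Note that $|M|=n/2$.

Let $X$ be a subset or superset of $M$. If $X$ and $M$ differ in at least $s$ items, then $\big||X|-n/2\big|\ge s$. Otherwise $\big||X\cap[i]|-i/2\big|\ge 2s-s=s$. Either way, $X\in\mathcal A_s$. ∎

## 3. The algorithm

Let $\delta\le\frac12$, and then $\rho\le\frac1{10}$, be the largest reciprocals of positive integers such that

$$h(\delta)\le\frac1{256m},\qquad h(5\rho)\le\frac\delta2 .$$

Add a constant number of items of weight zero so that $n$ is a positive multiple of $16/(\delta\rho)$. Put $d=\delta n$ and $r=\rho n$. These are integers, and $d\ge2$.

**Step 1: round the weights.** Let $w_q(i)=q\lceil w(i)/q\rceil$. Try $q=1,2,4,\dots$, and stop at the first $q$ for which exhaustive search finds no $w_q$-dissociated set of size $d$. This happens at the latest when $q\ge\max_i w(i)$: then all rounded weights are $0$ or $q$, so no two items form a dissociated set.

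Put $u=w_q$. By Lemma 1 and (1),

$$|\Sigma(u)|\le2^{h(\delta)n}\le 2^{n/(256m)}.\tag{4}$$

Compute $\Sigma(u)$ by adding the items one at a time and removing duplicate sums.

If $q>1$, also put $v=w_{q/2}$, and keep the $v$-dissociated set $D$ of size $d$ found in the previous round. Every set $X$ then satisfies

$$w(X)\le v(X)\le u(X)\le w(X)+nq.\tag{5}$$

Now perform Steps 2 and 3 for each of the $m!$ numberings of the bins.

**Step 2: split the bins.** For each $(t_1,\dots,t_m)\in\Sigma(u)^m$ with $t_j\le c_j$ for all $j$, run

$$\mathrm{Pack}(t_1,\dots,t_m,\;c_1-t_1,\dots,c_m-t_m;\ \mathcal A_{n/16}).$$

If it succeeds, merge bins $j$ and $m+j$ for every $j$, and return the resulting packing.

**Step 3 (only if $q>1$): keep the bins whole.** Let

$$\mathcal T=\big\{X\subseteq[n]:\ |v(X)-(c_1+\dots+c_j)|\le nq\ \text{ for some } 0\le j\le m\big\}.$$

Build a sorted list $\mathcal B$ of all sets that differ from some member of $\mathcal T$ in at most $5r$ items. Run

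$$\mathrm{Pack}(c_1,\dots,c_m;\ \mathcal A_r\cup\mathcal B),$$

and return the packing if it succeeds.

If all runs fail, report that there is no packing.

### Running time

Step 1 takes time $O^*(2^{h(\delta)n}\,2^{d})\le O^*(2^{n/128})$, because $h(x)\ge x$ on $[0,\frac12]$.

By (3) and (4), Step 2 takes time $O^*(2^{n/256}\cdot2^{n-n/128})=O^*(2^{n-n/256})$.

In Step 3, $v(X)$ is always a multiple of $q/2$, so at most $(m+1)(4n+1)$ values of $v(X)$ are allowed in $\mathcal T$. Since $D$ is $v$-dissociated, the value $v(X)$ and the set $X\setminus D$ together determine $X\cap D$. We can find this intersection, if it exists, by binary search in a sorted table of the $2^d$ subset sums of $D$. So $\mathcal T$ can be listed in time $O^*(2^{n-d})$. By (1), $\mathcal B$ can be listed in time $O^*(2^{n-d}\,2^{h(5\rho)n})\le O^*(2^{n-d/2})$. Together with (3), this shows that Step 3 takes time

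$$O^*\big(2^{(1-2\rho^2)n}+2^{(1-\delta/2)n}\big).$$

Since $2\rho^2\le h(5\rho)\le\delta/2\le1/256$, the total time is $O^*(2^{(1-2\rho^2)n})$. This is $O(2^{(1-\sigma_m)n})$ with $\sigma_m=\rho^2$.

Finally, $h(x)=\Theta(x\log(1/x))$ on $(0,\frac12]$. For $m\ge2$ this gives $\delta=\Theta(1/(m\log m))$ and $\rho=\Theta(1/(m\log^2m))$, so $\sigma_m=\Omega(m^{-2}\log^{-4}m)$.

## 4. Correctness

Anything the algorithm returns is a valid packing. Conversely, suppose that a packing $(S_1,\dots,S_m)$ exists.

Call bin $j$ *tight* if $u(S_j)>c_j$, that is, if it overflows when the weights are rounded up. Consider a numbering of the bins in which the tight bins come first, and let $T$ be the set of items in tight bins. By Lemma 2, it suffices to exhibit, for one of the runs, a packing with a prefix that the run's family surrounds.

**Case 1: $|T|\le n/2$.** We show that Step 2 succeeds.

Let $P\subseteq T$ be a prefix of size $\min(|T|,n/4)$, and let $Q=P\cup([n]\setminus T)$. Then $|P|\le n/4$ and $|Q|\ge3n/4$. By Lemma 3, the family $\mathcal A_{n/16}$ surrounds a set of the form $M=A\cup P$ with $A\cap T=\emptyset$.

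Put $t_j=u(S_j\cap A)\in\Sigma(u)$. We claim that $t_j\le c_j$ for all $j$, and that

$$(S_1\cap A,\dots,S_m\cap A,\ \ S_1\setminus A,\dots,S_m\setminus A)\tag{6}$$

is a packing for the capacities $t_1,\dots,t_m,\,c_1-t_1,\dots,c_m-t_m$. If bin $j$ is tight, then $S_j\cap A=\emptyset$ and $t_j=0$, so both of its parts fit. Otherwise $t_j\le u(S_j)\le c_j$, and since $w\le u$,

$$w(S_j\cap A)\le t_j,\qquad w(S_j\setminus A)\le u(S_j)-t_j\le c_j-t_j.$$

This proves the claim.

The first $m$ parts of (6) have union $A$, and they are followed by the tight bins, unchanged. Hence $M=A\cup P$ is a prefix of (6), as required.

**Case 2: $|T|>n/2$.** We show that Step 3 succeeds. A tight bin exists, so $u\ne w$. Hence $q>1$, and Step 3 is executed.

Let $j$ be the least index with $|S_1\cup\dots\cup S_j|>n/2$. Put

$$P=S_1\cup\dots\cup S_{j-1},\qquad Q=P\cup S_j .$$

Then $|P|\le n/2<|Q|$, and every set between $P$ and $Q$ is a prefix.

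Bins $1,\dots,j$ are all tight, so $w(Q)\le c_1+\dots+c_j\le u(Q)$. By (5), the interval $[w(Q),u(Q)]$ also contains $v(Q)$ and has length at most $nq$. Thus $Q\in\mathcal T$. The same argument with $j-1$ in place of $j$ gives $P\in\mathcal T$.

If $|P|\le n/2-4r$ and $|Q|\ge n/2+4r$, then $\mathcal A_r$ surrounds a prefix by Lemma 3. Otherwise some $M\in\{P,Q\}$ has size within $4r$ of $n/2$. Any subset or superset of $M$ that is not in $\mathcal A_r$ has size within $r$ of $n/2$. It therefore differs from $M\in\mathcal T$ in at most $5r$ items, and so it lies in $\mathcal B$. Hence $\mathcal A_r\cup\mathcal B$ surrounds the prefix $M$.

In both cases the algorithm finds a packing. This proves the theorem. ∎

**Remark.** The Littlewood–Offord theorem of [13] also follows from Lemma 1. Suppose that at least $2^{(1-\varepsilon)n}$ sets have the same weight, where $0<\varepsilon\le\frac12$. If $D$ is dissociated, each of these sets is determined by its part outside $D$, so $|D|\le\varepsilon n$. Lemma 1 and (1) then give $|\Sigma(w)|\le2^{h(\varepsilon)n}$.
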